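\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\et}{\mathrm{et}}
\newcommand{\pr}{\mathit{pr}}

\title[Homotopy invariance of tame homotopy groups]{Homotopy invariance of tame homotopy groups:\\ the exact range, and smooth morphisms}
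\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

H\"ubner and Schmidt \cite{HS} attach a tame site to every scheme $X$ over a base $S$, and they list $\A^1$-invariance among the properties that it ought to have. Schmidt \cite[Theorem 6.3]{Sch} proved that
\[
\pr_*\colon \pi_q^t(\A^1_X/S)\longrightarrow \pi_q^t(X/S)
\]
is an isomorphism if $S$ is affine noetherian of characteristic $p>0$, resolution of singularities holds over $S$, and $X$ is regular and essentially of finite type over $S$. The cohomological input, from \cite{Hu21} and \cite[Theorem 15.2]{HS}, also needs regularity, characteristic $p$ and resolution.

We determine the affine bases over which $\pr_*$ is an isomorphism for all locally noetherian $X$, without using resolution (Theorem~\ref{main}). For $q\le 2$ there is no condition. Invariance in all degrees holds if and only if, for every prime $p$, the Zariski localization of $S$ along $p=0$ is henselian along $p=0$. A connected noetherian $S$ has this property exactly when it is a $\Q$-scheme or is henselian along some prime $p$. Over every other affine base invariance \emph{fails} for $q=3$; it fails, for instance, for $X=S=\Spec\Z$. Over the good bases we then replace $\pr$ by any quasi-compact smooth morphism with tamely $n$-connected fibres (Theorem~\ref{vietoris}). This is a tame analogue of Smale's Vietoris theorem \cite{Sm}.

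The proofs use Temkin's relative Riemann--Zariski spaces \cite{Te}. Formulas that express tame cohomology through compactifications are due to H\"ubner \cite{Hu21,Hu25} for the adic tame site and to Merici, R\"ulling and Saito \cite[Theorem 1]{MRS} for a site of pairs. We prove the version for the site of \cite{HS} directly, because in mixed characteristic this site differs from the adic one (Remark~\ref{adic}).

\section{The tame site and admissible bases}

The base $S=\Spec R$ is always affine. We write $X/R$ for $X/S$, and often $B$ for $\Spec B$. We abbreviate ``quasi-compact and quasi-separated'' to qcqs, and $\rad R$ is the Jacobson radical.

An \emph{$R$-valuation} on a field over $R$ is a valuation, of any rank and possibly trivial, whose ring contains the image of $R$. The objects of the tame site $(X/R)_t$ are the \'etale $X$-schemes. An \'etale covering $(U_i\to U)$ is \emph{tame} if every $R$-valuation at a point of $U$ has a tamely ramified extension to a point of some $U_i$ above it.

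A valued field is \emph{tamely closed} if it is strictly henselian and has no nontrivial tamely ramified extension. Its absolute Galois group is then pro-$p$ if the residue characteristic is $p>0$, and trivial otherwise. A \emph{tame point} of $X/R$ is a morphism $\Spec k\to X$ with an $R$-valuation $v$ for which $k$ is tamely closed. A henselian local $R$-algebra is \emph{tamely local} if its residue field is tamely closed for some $R$-valuation. All tame coverings of such a ring split.

We use the following results on tame and on \'etale cohomology.

\begin{theorem}[H\"ubner--Schmidt]\label{tame}\leavevmode
\begin{enumerate}[\rm (i)]
\item (Points, \cite[\S2]{HS}) Tame points form a conservative family. The limit of the \'etale neighbourhoods of a tame point is the spectrum of a tamely local ring.
\item (Topological invariance and excision, \cite[\S3]{HS}) Universal homeomorphisms do not change the tame site. An \'etale morphism that is an isomorphism over a closed subscheme $Z$ does not change tame cohomology with support in $Z$.
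\item (Continuity, \cite[\S4]{HS}) On qcqs schemes, tame cohomology commutes with filtered colimits of sheaves, and with filtered limits of pairs $X/R$ along affine transition maps.
\item (Comparison, \cite[Propositions 8.1, 8.2]{HS}) The map $H^q_t(X/R,\Z/p)\to H^q_\et(X,\Z/p)$ is bijective if $p\in R^\times$ or if $X$ is projective over $R$.
\end{enumerate}
\end{theorem}

Complexes are regarded as objects of derived $\infty$-categories, so that cones are functorial. We call a morphism of complexes \emph{$n$-acyclic} if its cone has no cohomology in degrees $\le n$.

\begin{theorem}\label{etale}\leavevmode
\begin{enumerate}[\rm (i)]
\item (\cite[Theorem 4.1]{Ar}, with noetherian approximation) Let $P$ be projective over $R$, let $U\to P$ be an \'etale covering with $U$ affine, and let $U^n$ be its $n$-fold fibre power. For every \'etale covering $V\to U^n$ there is an affine \'etale covering $U'\to U$ such that $U'^n\to U^n$ factors through $V$.
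\item (Proper base change and \cite{Ga}) If $(R,I)$ is a henselian pair and $P$ is proper over $R$, then a torsion sheaf has the same cohomology on $P$ and on $P\otimes R/I$.
\item (\cite[X]{SGA}) A proper scheme of dimension $d$ over a separably closed field has cohomological dimension at most $2d$. In characteristic $p$, its cohomology with coefficients $\Z/p$ vanishes above degree $d$.
\item (\cite[XV, 1.15 and 2.1]{SGA}) Let $f\colon Y\to X$ be smooth and qcqs, with $p$ invertible on $X$. If $\Z/p\to R\Gamma_\et(Y_K,\Z/p)$ is $n$-acyclic for all geometric fibres $Y_K$, then so is $\Z/p\to Rf_*\Z/p$.
\end{enumerate}
\end{theorem}

For a prime $p$ put
\[
R_{[p]}=(1+pR)^{-1}R,\qquad X_{[p]}=X\otimes_RR_{[p]}.
\]
Then $p\in\rad R_{[p]}$, and $R_{[p]}=0$ if $p\in R^\times$.

\begin{definition}
The ring $R$ is \emph{$p$-henselian} if $(R,pR)$ is a henselian pair. We call $R$, or $S$, \emph{admissible} if $R_{[p]}$ is $p$-henselian for every prime $p$.
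\end{definition}

In a $p$-henselian ring all other primes are units, so such a ring is admissible. This includes all $\F_p$-algebras and all $p$-adically complete rings. Every $\Q$-algebra is admissible too. The rings $\Z$, $\Z_{(p)}$ and $\Z_p[x]$ are not, by the next lemma.

\begin{lemma}\label{bases}\leavevmode
\begin{enumerate}[\rm (i)]
\item If $S$ is connected, noetherian and admissible, then $R$ is a $\Q$-algebra or is $p$-henselian for some $p$.
\item If $R_{[p]}$ is not $p$-henselian, there is a domain $A$, finite over $R_{[p]}$, such that $\Spec A/pA$ is disconnected.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $p$ be a prime that is not a unit in $R$. We must show $p\in\rad R$. Let $A$ be a quotient of $R$ by a minimal prime, with $p\notin A^\times$. If $p\notin\rad A$, there is a nonzero nonunit $s\in 1+pA$. As $A_{[p]}$ is $p$-henselian, $s$ is an $m$-th power in $\Frac A$ for all $m$ prime to $p$. This is impossible, since $s$ has positive order at some discrete valuation. So on each irreducible component of $S$, either $p$ is invertible or $p$ vanishes at all closed points. Components of the two kinds do not meet, and $S$ is connected.

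(ii) By \cite[Tag 09XI]{St} there is a finite $R_{[p]}$-algebra $A'$ and a decomposition $\Spec A'/pA'=Z_1\sqcup Z_2$ into closed sets that does not extend to $\Spec A'$. Let $G_i$ be the set of points that specialize into $Z_i$. These sets are pro-constructible and cover $\Spec A'$. If they were disjoint, they would be stable under specialization, hence closed, and the decomposition would extend. So there is $\mathfrak q\in G_1\cap G_2$, and we take $A=A'/\mathfrak q$.
\end{proof}

Whenever a prime $p$ is fixed, as it is in Sections \ref{sec-rz}--\ref{sec-smooth}, we write
\[
\Lambda=\Z/p,\qquad E(X/R)=R\Gamma_t(X/R,\Lambda),\qquad E_\et(X)=R\Gamma_\et(X,\Lambda).
\]

\section{Comparison with the Riemann--Zariski space}\label{sec-rz}

\begin{lemma}\label{vanish}
Assume $p\in\rad R$. Let $B$ be a henselian local $R$-algebra whose residue field $k$ is strictly henselian for an $R$-valuation $v$. Then $E(B/R)=\Lambda$.
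\end{lemma}

\begin{proof}
Since $p\in\rad R$, the residue field of $v$ carries an $R$-valuation of residue characteristic $p$. Composing $v$ with it keeps $k$ strictly henselian. So we may assume that $v$ has residue characteristic $p$. The maximal tame extension of $k$ is then Galois of order prime to $p$, and the corresponding ind-\'etale extension $B'$ of $B$ is tamely local. All primes other than $p$ are units in $R$, so Galois covers of order prime to $p$ are tame coverings. Hochschild--Serre and continuity give $H^q_t(B/R,\Lambda)\subset H^q_t(B'/R,\Lambda)=0$ for $q>0$.
\end{proof}

A \emph{strict pair} $(B,C)$ consists of a local ring $B$ and a strictly henselian local subring $C\supset\m_B$ such that $C/\m_B$ is a valuation ring of $B/\m_B$. Then $B$ is the localization of $C$ at $\m_B$. It is henselian, because being a henselian pair depends only on the ideal \cite[Tag 09XI]{St}. Thus Lemma~\ref{vanish} applies to $B$ when $C$ is an $R$-algebra.

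Let $(P_i)$ be a cofiltered system of projective $R$-schemes with compatible affine $R$-morphisms $X\to P_i$. A \emph{point} $z$ of the system is a compatible family of geometric points $z_i$ of the $P_i$. It defines a ring homomorphism $C_z\to B_z$, where
\[
C_z=\colim_i\cO^{sh}_{P_i,z_i},\qquad
\Spec B_z=\lim_i\,X\times_{P_i}\Spec\cO^{sh}_{P_i,z_i}.
\]

\begin{definition}
The system is a \emph{compactifying system} for $X/R$ if $(B_z,C_z)$ is a strict pair for all $z$.
\end{definition}

The limit of the \'etale topoi of the $P_i$ is coherent, the points $z$ are conservative for it, and its cohomology with coefficients $\Lambda$ is $\colim E_\et(P_i)$; see \cite[VI, \S\S8, 9]{SGA}. For the morphism $j$ from $X_\et$ to this limit we have
\begin{equation}\label{jstar}
(Rj_*\Lambda)_z=E_\et(B_z).
\end{equation}
In particular $j_*\Lambda=\Lambda$ for a compactifying system.

As in \cite{HS}, the tool for comparing cohomology groups is Artin's theorem on joins.

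\begin{proposition}\label{compare}
Assume $p\in\rad R$, and let $(P_i)$ be a compactifying system for $X/R$. Then the natural map
\[
\colim_i E_\et(P_i)\cong\colim_i E(P_i/R)\longrightarrow E(X/R)
\]
is an isomorphism.
\end{proposition}

\begin{proof}
The first identification is Theorem~\ref{tame}(iv). Let $U\to P_i$ be an \'etale covering with $U$ affine. Every $R$-valuation on $P_i$ has a centre, hence an unramified extension to $U$. So $U\to P_i$ and $U\times_{P_i}X\to X$ are tame coverings.

Pass to the colimit over $(i,U)$ of the \v Cech spectral sequences of these two coverings, from the second page on. The abutments are the two sides to be compared. The second pages are the \v Cech cohomology groups, on the limit site, of the presheaves which send an affine \'etale $P_i$-scheme $V$ to
\[
\colim_{i'}H^q_t(V\times_{P_i}P_{i'}/R,\Lambda)
\qquad\text{and}\qquad
H^q_t(V\times_{P_i}X/R,\Lambda).
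\]
On stalks at $z$, the map between these presheaves is $H^q_t(C_z/R,\Lambda)\to H^q_t(B_z/R,\Lambda)$. It is bijective by Lemma~\ref{vanish}. A \v Cech cochain with values in the kernel or cokernel presheaf is therefore killed by an \'etale covering of $U^n$, after enlarging $i$. By Theorem~\ref{etale}(i) it is killed by a refinement of $U$. Hence the second pages agree.
\end{proof}

Suppose that $X$ admits an affine morphism to some $\PP^n_R$. A \emph{model} of $X/R$ is an affine, schematically dominant $R$-morphism $X\to P$ with $P$ projective over $R$. There is at most one morphism between two models, and schematic images in products show that the models form a cofiltered system. The following is a projective form of Temkin's description of the local rings of Riemann--Zariski spaces \cite[\S2.2]{Te}.

\begin{lemma}\label{models}
The models form a compactifying system.
\end{lemma}

\begin{proof}
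Fix a point $z$. Let $C\subset B$ be the colimit, over the models $j\colon X\to P$, of the Zariski stalks of $\cO_P\subset j_*\cO_X$ at $z$.

Let $b\in B$. On some model there is a quasi-coherent submodule $M\subset j_*\cO_X$ of finite type that contains $\cO_P$ and whose stalk at $z$ is generated by $1$ and $b$. The surjection $j^*M\to\cO_X$ defines a morphism $X\to\PP(M)$, whose schematic image is a model $j'\colon X\to P'$. The submodule of $j'_*\cO_X$ generated by $M$ is the invertible sheaf $\cO(1)$. So $C+Cb$ is generated by $1$ or by $b$. That is, $b\in C$, or else $b\in B^\times$ and $b^{-1}\in C$.

It follows that the nonunits of $B$ lie in $\m_C$. No two of them add up to $1$, so $B$ is local. Moreover $\m=\m_B\subset C$, and $C/\m$ is a valuation ring of $B/\m$.

Now $C_z=C^{sh}$ and $B_z=B\otimes_CC^{sh}$. By flatness $C_z\subset B_z$ and $\m C_z=\m B_z$. The ring $C_z/\m C_z=(C/\m)^{sh}$ is a valuation ring with fraction field $B_z/\m B_z$. As $1+\m C_z$ consists of units, $(B_z,C_z)$ is a strict pair.
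\end{proof}

We denote by $\fX$ the limit of the \'etale topoi of the models of $X$, and by $\fX_p$ the closed subtopos on which $p=0$. The rings $B_z$ are ind-\'etale over $X$. If $X$ is affine, $B_z$ is a quotient of $\cO(X)\otimes_RC_z$, because models are separated.

The next result reduces a general base to the case $p\in\rad R$.

\begin{proposition}\label{fracture}
For every qcqs $R$-scheme $X$ the square
\[
\begin{tikzcd}
E(X/R)\rar\dar&E_\et(X)\dar\\
E(X_{[p]}/R_{[p]})\rar&E_\et(X_{[p]})
\end{tikzcd}
\]
is cartesian. In particular, $E(X/R)=E(X/R_{[p]})$ if $X=X_{[p]}$.
\end{proposition}

\begin{proof}
All four corners are global sections of derived direct images on $(X/R)_t$. So we may assume $X=\Spec B$, with $B$ tamely local for a valuation $v$ on its residue field $k$. If $v$ has residue characteristic $p$, then $B$ is a tamely local $R_{[p]}$-algebra and both vertical maps are isomorphisms.

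Otherwise the absolute Galois group of $k$ has order prime to $p$, and the upper map is an isomorphism. For the lower map it suffices, by Proposition~\ref{compare} and \eqref{jstar}, to show $E_\et(B')=\Lambda$ for each strict pair $(B',C')$ arising from the models of $B_{[p]}/R_{[p]}$.

Let $k'$ be the residue field of $B'$, with the strictly henselian valuation $|\cdot|$ defined by $C'$. Let $\bar B$ be the image of $B$ in $k'$. Then $k'$ is algebraic over $L=\Frac\bar B$. If $\bar B=k$, the absolute Galois group of $k'$ has order prime to $p$. If $|\cdot|$ is trivial, $k'$ is separably closed. In both cases we are done. In the remaining case we show that $k'$ is separably closed, by a variant of F.\,K.~Schmidt's argument on fields with two henselian valuations.

The ring $k'$ is generated by $\bar B$ and the valuation ring. So $|\cdot|$ is unbounded on $\bar B$, hence on its maximal ideal $\bar\m\neq0$. For $a,b\in\bar B$ with $b\ne0$, and $x\in\bar\m$, we have
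\[
\frac{ax}{1+bx}\in\bar\m,\qquad \frac ab-\frac{ax}{1+bx}=\frac{a}{b(1+bx)}.
\]
Taking $|x|$ large, we see that $\bar\m$ is dense in $L$.

Let $g\in L[T]$, of degree $d$, be the minimal polynomial of a generator of a finite Galois extension of $L$. We can approximate $g$ arbitrarily well by monic polynomials in $\bar B[T]$ congruent to $T^{d-1}(T-1)$ modulo $\bar\m$. These have a root in the henselian ring $\bar B$. By continuity of roots and Krasner's lemma, $g$ has a root in $k'$. Thus $k'$ contains a separable closure of $L$.
\end{proof}

Let $f\colon Y\to X$ be a morphism of affine $R$-schemes. Consider pairs of models $Q$ of $Y$ and $P$ of $X$ such that $f$ extends to $Q\to P$. They are cofinal in both systems, so they define a morphism $\bar f\colon\fY\to\fX$, functorial in $f$.

\begin{proposition}\label{local}
Let $X$ be an affine $R$-scheme. For a point $z$ of $\fX$ write $(B,C)=(B_z,C_z)$.
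\begin{enumerate}[\rm (i)]
\item For $Y$ affine, $(R\bar f_*\Lambda)_z=\colim E_\et(Q\times_P\Spec C)$, and the schemes $Q\times_P\Spec C$ form a compactifying system for $Y_B/C$.
\item Let $R$ be $p$-henselian. For qcqs $X$-schemes $Y$ there is a functorial complex $\cK_Y\in D^{\ge0}(\fX_p,\Lambda)$ with global sections $E(Y/R)$ and with stalks $E(Y_B/C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The formula for the stalk follows from \cite[VI, 8.7]{SGA}. We have $C=\colim C_P$ with $C_P=\cO^{sh}_{P,z}$. The two rings attached to a point $z'$ of the system $(Q\times_P\Spec C)$ can therefore be computed from the morphisms $Y\times_P\Spec C_P\to Q\times_P\Spec C_P$. Since $Q\times_P\Spec C_P$ is pro-\'etale over $Q$, they are the rings attached to the image of $z'$ in $\fY$. These form a strict pair.

(ii) For affine $Y$ let $\cK_Y$ be the restriction of $R\bar f_*\Lambda$ to $\fX_p$. By Theorem~\ref{etale}(ii) and passage to the limit, this restriction does not change global sections. Both formulas now follow from (i) and Proposition~\ref{compare}. The stalk formula shows that $Y\mapsto\cK_Y$ satisfies descent for finite affine open coverings. So it extends to a Zariski sheaf on qcqs $X$-schemes, and the formulas extend by Mayer--Vietoris.
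\end{proof}

\section{Reduction to valuation rings}

We begin with a counterpart of H\"ubner's proper base change theorem \cite{Hu25}, proved by the same idea.

\begin{lemma}\label{pbc}
Let $(B,C)$ be a strict pair with $p\in\m_C$, and let $k=B/\m_B$. If $Z$ is projective over $B$, then $E(Z/C)\cong E(Z_k/C)$.
\end{lemma}

\begin{proof}
Put $\m=\m_B$. We use the models $Q$ of $Z/C$ that dominate the closure of $Z\subset\PP^n_B$ in $\PP^n_C$. For these, $Z\to Q\otimes_CB$ is a schematically dominant closed immersion, hence an isomorphism. So their strict pairs $(B',C')$ satisfy $B'=C'\otimes_CB$, and $\m B'=\m C'$. At a point over $\Spec C/\m$ this is a proper ideal, and $(B'/\m B',C'/\m C')$ is again a strict pair. Thus the schemes $Q\otimes_CC/\m$ form a compactifying system for $Z_k=Z\otimes_CC/\m$. Now apply Proposition~\ref{compare} and Theorem~\ref{etale}(ii).
\end{proof}

\begin{lemma}\label{blowup}
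Let $R$ be $p$-henselian. Let $T'\to T$ be a projective morphism of qcqs $R$-schemes that is an isomorphism outside a closed subscheme $Z\subset T$, and put $Z'=Z\times_TT'$. Then
\[
E(T/R)\cong E(T'/R)\times_{E(Z'/R)}E(Z/R).
\]
\end{lemma}

\begin{proof}
We may assume that $T$ is affine. By Proposition~\ref{local}(ii) we may replace $T/R$ by $B/C$ for a strict pair with $p\in\m_C$. By Lemma~\ref{pbc} we may then replace $B$ by its residue field. Now either $Z=T$, or $Z=\varnothing$ and $T'=T$.
\end{proof}

The next argument follows the pattern by which one tests finitary sheaves on valuation rings; compare \cite{GK} and \cite{BM}.

\begin{proposition}\label{valuative}
Let $R$ be $p$-henselian and $Y\to X$ a morphism of qcqs $R$-schemes. Consider valuation rings $V\subset W$ of a common field, with $V$ strictly henselian of residue characteristic $p$, and with compatible maps $R\to V$ and $\Spec W\to X$. If $E(W/V)\to E(Y_W/V)$ is $n$-acyclic for all such $(W,V)$, then $E(X/R)\to E(Y/R)$ is $n$-acyclic.
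\end{proposition}

\begin{proof}
For a $p$-henselian $R$-algebra $R'$ and a qcqs scheme $X'$ over $X\otimes_RR'$, let $F(X'/R')$ be the cone of $E(X'/R')\to E(Y_{X'}/R')$. These complexes lie in degrees $\ge-1$. If they are not all zero, let $q$ be the least degree in which one of them has cohomology, and put $h=H^qF$. It suffices to find $(W,V)$ as in the statement with $h(W/V)\ne0$, since then $q>n$.

By the minimality of $q$, an element of $h(X'/R')$ is zero in each of the following cases:
\begin{enumerate}[(a)]
\item it vanishes on an open covering of $X'$;
\item it vanishes on $T'$ and on $Z$, in the situation of Lemma~\ref{blowup} with $T=X'$;
\item $X'$ is affine and it vanishes in $h(B_z/C_z)$ for all points $z$ of $\fX'_p$ (Proposition~\ref{local}(ii)).
\end{enumerate}

Choose $0\ne\xi\in h(A/R')$ with $A$ a ring. By continuity and Zorn's lemma we may replace $A$ by a quotient on which $\xi$ is nonzero while it vanishes on all proper quotients. Then $A$ is a domain: if $ab=0$ with $a,b\neq0$, apply (b) to $T'=\Spec A/a$ and $Z=\Spec A/b$.

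Again by (b), $\xi$ is nonzero on the blow-up of every nonzero finitely generated ideal of $A$. On such a blow-up, the points at whose local ring $\xi$ is nonzero form a nonempty closed set, by continuity and (a). The inverse limit of these sets is nonempty, by compactness of the constructible topology. The union of the local rings at a point of this limit is a valuation ring $W_0$, and $\xi\neq0$ in $h(W_0/R')$.

By (c), $\xi$ is nonzero in $h(W/V)$ for a strict pair $(W,V)$ with $p\in\m_V$ and with $W$ ind-\'etale over $W_0$. Being local, $W$ is a valuation ring. Hence so is $V$.
\end{proof}

\section{Tame cohomology of smooth morphisms}\label{sec-smooth}

In this section $R$ is $p$-henselian and all schemes are qcqs.

\begin{proposition}\label{line}
Let $U\subset\A^1_X$ be an open subscheme that surjects onto the $R$-scheme $X$. Then $E(X/R)\cong E(U/R)$.
\end{proposition}

\begin{proof}
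By Proposition~\ref{valuative} we may assume $X/R=W/V$. Put $K=\Frac V$. In view of Lemma~\ref{vanish} we must show $E(U/V)=\Lambda$. The scheme $U$ is integral and normal, which settles degree $0$.

A model of $U/V$ is integral, and its generic fibre is nonempty of dimension at most $1$. So its closed fibre has dimension at most $1$ \cite[14.3.10]{EGA}. By Proposition~\ref{compare} and Theorem~\ref{etale}(ii),(iii), there is no cohomology in degrees $\ge2$.

Let $\chi\in H^1_t(U/V,\Lambda)\subset H^1_\et(K(t),\Lambda)$. For a closed point $a\in\PP^1_K$, compose the order at $a$ with an extension of $V$ to the residue field of $a$. This is a $V$-valuation of residue characteristic $p$. There $\chi$ is tame and killed by $p$, hence unramified. In particular $\chi$ is unramified at $a$. Therefore $\chi$ comes from some $\chi_0\in H^1_\et(\PP^1_K,\Lambda)=H^1_\et(K,\Lambda)$. As $K$ is infinite, $U_K$ has a rational point. Restriction to it gives $\chi_0\in H^1_t(K/V,\Lambda)=0$.
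\end{proof}

The following is a relative form of the purity theorem that is proved in \cite{Hu21,HS} in characteristic $p$ under resolution of singularities.

\begin{proposition}\label{dense}
Let $Y\to X$ be a smooth morphism of $R$-schemes, and let $U\subset Y$ be open and dense in every fibre. Then $E(Y/R)\cong E(U/R)$.
\end{proposition}

\begin{proof}
We may assume that $X$ and $Y$ are affine and that there is an \'etale map $(t_1,\dots,t_d)\colon Y\to\A^d_X$. Give $Z=Y\smallsetminus U$ a finitely presented scheme structure. Let $B$ be the local ring of $Y$ at a tame point above some $y\in Z$. It suffices to show that the tame cohomology of $\Spec B$ with support in $Z_B$ vanishes.

Let $x\in X$ be the image of $y$. The image of $Z_x$ lies in a hypersurface of $\A^d_{k(x)}$. After a substitution $t_i\mapsto t_i+t_d^{N_i}$ for $i<d$, its equation is monic in $t_d$ up to a scalar. Then $Z\to T=\A^{d-1}_X$ is quasi-finite at $y$.

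Let $s\in T$ be the image of $y$ and $\kappa$ the separable closure of $k(s)$ in $B/\m_B$. Let $A$ be the henselian local ind-\'etale extension of $\cO_{T,s}$ with residue field $\kappa$. Then $B$ is ind-\'etale over $A[t_d]$, and its residue field is purely inseparable over $\kappa$. So $B$ is the henselization of $\A^1_A$ at a closed point of the closed fibre. Likewise $Z_B$ is the henselization of $Z\times_T\Spec A$ at an isolated point of the closed fibre. Hence $Z_B$ is finite and finitely presented over $A$.

The map $Z_B\to\A^1_A$ is a closed immersion modulo $\m_A$, so it is one by Nakayama's lemma. By excision and continuity, $\Spec B$ and $\A^1_A$ have the same cohomology with support in $Z_B$. This cohomology vanishes by Proposition~\ref{line}, applied to $\A^1_A$ and to $\A^1_A\smallsetminus Z_B$.
\end{proof}

\begin{proposition}\label{fibres}
Let $Y\to X$ be a smooth morphism of $R$-schemes. Assume that $\Lambda\to E(Y_k/\cO_v)$ is $n$-acyclic for every tame point $(\Spec k,v)$ of $X/R$ of residue characteristic $p$. Then $E(X/R)\to E(Y/R)$ is $n$-acyclic.
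\end{proposition}

\begin{proof}
Again we may assume $X/R=W/V$. With $K=\Frac V$, we claim that
\[
E(Y/V)\cong E(Y_K/V).
\]
For this we may take $Y$ affine and \'etale over $\A^d_W$. By Proposition~\ref{dense}, neither side changes when we invert a polynomial in $W[t_1,\dots,t_d]$ that has a unit among its coefficients. Inverting all of them replaces $\A^d_W$ by the spectrum of the Gauss valuation ring. It replaces $Y$ by an affine scheme $Y'$ whose local rings are valuation rings, and $Y'_K$ is the finite set of generic points of $Y'$. Every $V$-morphism from $Y'_K$ to a projective $V$-scheme extends uniquely to $Y'$. So $Y'$ and $Y'_K$ have the same models, and the claim follows from Proposition~\ref{compare}.

Let $(k,v)$ be the maximal tame extension of $K$ with respect to $V$. It is Galois of order prime to $p$, and $\cO_v$ is integral over $V$. Hence $H^q_t(Y_K/V,\Lambda)$ is the group of Galois invariants in $H^q_t(Y_k/\cO_v,\Lambda)$, and the hypothesis applies.
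\end{proof}

A tamely closed field can have many wild extensions. We descend along them by the argument of Smith and Floyd for quotients of acyclic spaces by $p$-groups \cite[Chapter III]{Br}.

\begin{lemma}\label{smith}
Let $(k,v)$ be tamely closed of residue characteristic $p$. Let $Y$ be a smooth $k$-scheme that becomes irreducible and stably rational over an algebraic closure. Then $E(Y/\cO_v)=\Lambda$.
\end{lemma}

\begin{proof}
By Proposition~\ref{dense} we may assume that $Y$ is affine. It becomes stably rational over a finite normal extension $L/k$. Then $E(Y_L/\cO_v)=E(L/\cO_v)=\Lambda$ by Propositions \ref{line} and \ref{dense}. By topological invariance, this equality persists when we replace $L$ by its maximal separable subextension. The Galois group is a $p$-group, and all intermediate fields are tamely closed. So it suffices to descend the equality when $L/k$ is Galois with group $\Gamma=\langle\gamma\rangle$ of order $p$.

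Consider $\cK=\cK_{Y_L}$ on $\fY_p$. For a strict pair $(B,C)$ of $\fY_p$, the ring $B\otimes_kL$ is either $B^p$ or local. By Lemma~\ref{vanish}, $\cK$ is therefore a sheaf of $\Lambda[\Gamma]$-modules with stalks $\Lambda[\Gamma]$ or $\Lambda$, and $\cK^\Gamma=\Lambda$. Put $\tau=1-\gamma$, $\sigma=\tau^{p-1}$ and $\cQ=\Lambda/\sigma\cK$. Using the map $\cK\to\cK\otimes\cQ=\cQ$, we get sequences
\[
0\to\tau\cK\to\cK\to\sigma\cK\oplus\cQ\to0,\qquad
0\to\sigma\cK\to\cK\to\tau\cK\oplus\cQ\to0,
\]
which are exact on stalks.

The sheaf $\cK$ has no higher cohomology. The closed fibres of the models have dimension at most $\dim Y$, so $\fY_p$ has finite cohomological dimension by Theorem~\ref{etale}(ii),(iii). Descending induction on the degree shows that $\sigma\cK$, $\tau\cK$ and $\cQ$ have no higher cohomology. The same then holds for $\Lambda$, which is an extension of $\cQ$ by $\sigma\cK$.
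\end{proof}

\section{From tame cohomology to tame homotopy groups}

Now $R$ is arbitrary again. For locally noetherian $X$, the pro-groups $\pi_q^t(X/S)$ are the Artin--Mazur homotopy groups of the tame site \cite[\S5]{Sch}. They are not completed. Base points are arbitrary compatible tame points, and we omit them.

For $n\ge1$ and a smooth scheme $Z$ of finite type over an algebraically closed field $K$, we consider the following condition.
\begin{itemize}
\item[$(\ast_n)$] $Z$ is connected, $\pi_1^t(Z/K)=1$, and $H^q_\et(Z,\Z/\ell)=0$ for $1\le q\le n$ and all primes $\ell$ invertible in $K$.
\end{itemize}
Affine spaces satisfy $(\ast_n)$ for all $n$; for the fundamental group see \cite[Theorems 2.6 and 5.1]{Sch}.

\begin{proposition}\label{criterion}
Let $X$ be a locally noetherian $S$-scheme and $f\colon Y\to X$ a quasi-compact smooth morphism whose geometric fibres satisfy $(\ast_n)$. Assume that
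\[
E(X'/R_{[p]})\longrightarrow E(Y_{X'}/R_{[p]})
\]
is $n$-acyclic for all primes $p$ and all affine schemes $X'$ over $X_{[p]}$. Then $f$ induces isomorphisms on $\pi^t_q$ for $q\le n$. Moreover, $R\Gamma_t(X/S,M)\to R\Gamma_t(Y/S,f^*M)$ is $n$-acyclic for every locally constant abelian tame sheaf $M$.
\end{proposition}

\begin{proof}
Since $f$ is open with geometrically connected fibres, it is bijective on connected components, and $f_*G=G$ for constant sheaves $G$. Let $B$ be the local ring of $X$ at a tame point.

\emph{Step 1: finite coefficients.} We show that $\Lambda=E(B/R)\to E(Y_B/R)$ is $n$-acyclic for each prime $p$. If $p\notin B^\times$, then $B=B_{[p]}$, and we use the hypothesis and the last assertion of Proposition~\ref{fracture}. If $p\in B^\times$, the maps on \'etale cohomology over $B$ and over $B_{[p]}$ are $n$-acyclic by Theorem~\ref{etale}(iv). By Proposition~\ref{fracture}, our cone is then a fibre product of three complexes in degrees $>n$.

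\emph{Step 2: arbitrary coefficients.} With coefficients $\Q$, tame and \'etale cohomology agree, since henselian local rings have no higher \'etale cohomology with these coefficients. We claim that $H^*_\et(T,\Q)\cong H^*_\et(T',\Q)$ for $T$ affine and $T'\to T$ smooth and qcqs with geometrically connected fibres.

By approximation we may take $T$ of finite type over $\Z$. Finite direct images are exact and commute with base change, so finite surjections are of universal cohomological descent for all abelian sheaves. Using a hypercovering of $T$ by normal finite $T$-schemes, we reduce to normal $T$. Then $T'$ is normal too, and both sides vanish in positive degrees \cite{De}. This proves the claim.

The cone of $M\to R\Gamma_t(Y_B/R,M)$ is an exact functor of the abelian group $M$ and commutes with filtered colimits. It vanishes for $\Q$-vector spaces, and it lies in degrees $>n$ for torsion groups by Step~1. The sequence $0\to M\to M\otimes\Q\to M\otimes\Q/\Z\to0$ gives the same bound for torsion-free $M$, so it holds for all $M$. Hence $M\to Rf_*f^*M$ is $n$-acyclic for locally constant $M$, which proves the cohomological assertion.

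\emph{Step 3: torsors.} Let $G$ be any group and $T$ a tame $G$-torsor on $Y_B$. It is an \'etale sheaf by the argument of \cite[Lemma 4.2]{Sch}. On \'etale sheaves of sets, $f^*$ has a left adjoint $f_\sharp$ that commutes with base change. It sends an affine \'etale $Y_B$-scheme to the \'etale algebraic space of connected components of its geometric fibres \cite[Theorem 2.5.2]{Ro}. By $(\ast_n)$, $T$ is trivial on geometric fibres. So $f_\sharp T$ is a $G$-torsor on $\Spec B$, and $T\cong f^*f_\sharp T$.

As $B$ is tamely local, $f_\sharp T$ is induced from a connected torsor under a finite subgroup $H\subset G$ of prime power order. The pullback of this $H$-torsor is open and closed in $T$, hence tame. If $H\neq1$, a quotient of $H$ of prime order $p$ yields a nonzero class in $H^1_t(Y_B/R,\Z/p)$, contrary to Step~1. So $T$ is trivial.

Thus $f_*G=G$ and $R^1f_*G$ is trivial for the tame topology. Hence $f^*$ is an equivalence on tame $G$-torsors, and $f$ is an isomorphism on $\pi^t_1$ \cite[Corollary 10.7]{AM}.

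\emph{Step 4: obstruction theory.} We argue as for \cite[Theorem 4.3]{AM}, using the pro-spaces $\Pi X$ and $\Pi Y$ that underlie the tame homotopy types \cite[\S5]{Ho}. We show by induction on $m\le n$ that $\mathrm{Map}(\Pi X,A)\to\mathrm{Map}(\Pi Y,A)$ is an equivalence for all $m$-truncated spaces $A$. For $m\le1$ this is Step~3.

Let $m\ge2$. A map to the $(m-1)$-truncation of $A$ defines a local system $M$ with fibre $\pi_mA$. It lifts to $A$ if and only if an obstruction class in $H^{m+1}(-,M)$ vanishes, and then the space of lifts has homotopy groups $H^{m-i}(-,M)$. By Step~2, $f^*$ is injective on the first group and bijective on the others. This completes the induction. So the $n$-truncations of $\Pi Y$ and $\Pi X$ are isomorphic.
\end{proof}

\section{Homotopy invariance of tame homotopy groups}

\begin{theorem}[The exact range of homotopy invariance]\label{main}
Let $S$ be an affine scheme. For a locally noetherian $S$-scheme $X$ consider
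\[
\pr_*\colon\pi_q^t(\A^1_X/S)\longrightarrow\pi_q^t(X/S).
\]
\begin{enumerate}[\rm (i)]
\item For $q\le2$, the map $\pr_*$ is always an isomorphism.
\item The following are equivalent:
\begin{enumerate}[\rm (a)]
\item $S$ is admissible;
\item $\pr_*$ is an isomorphism for all $X$ and all $q$;
\item $\pr_*$ is an isomorphism for $q=3$ whenever $X$ is the spectrum of a finite extension of a residue field of $S$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(b) follows from Propositions \ref{line} and \ref{criterion}, and (b)$\Rightarrow$(c) is trivial.

(i) We check the hypothesis of Proposition~\ref{criterion} for $n=2$. Fix $p$ and an affine $R_{[p]}$-scheme $X$, not necessarily noetherian, and form all models over $R_{[p]}$. Put $Y=\A^1_X$ and $f=\pr$. The zero section gives a decomposition $R\bar f_*\Lambda=\Lambda\oplus D$ on $\fX$. By Proposition~\ref{compare},
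\begin{equation}\label{defect}
E(\A^1_X/R_{[p]})=E(X/R_{[p]})\oplus R\Gamma(\fX,D).
\end{equation}

Let $z$ be a point of $\fX$, with strict pair $(B,C)$. If $z$ lies in $\fX_p$, then $C$ is $p$-henselian and $(R\bar f_*\Lambda)_z=E(\A^1_B/C)=\Lambda$, by Propositions \ref{local}(i), \ref{compare} and \ref{line}. So $D_z=0$. Otherwise $p\in B^\times$. By Proposition~\ref{local}(i) and the equality $j_*\Lambda=\Lambda$, the map
\[
(R^q\bar f_*\Lambda)_z\longrightarrow H^q_\et(\A^1_B,\Lambda)
\]
is injective for $q\le1$. It is compatible with restriction to the zero section, which is injective on the target. Hence $D$ lies in degrees $\ge2$.

Since $p\in\rad R_{[p]}$, the only open neighbourhood of $P\otimes\F_p$ in a model $P$ is $P$ itself. By quasi-compactness the same holds for $\fX_p$ in $\fX$. So a sheaf that vanishes on $\fX_p$ has no nonzero global section. With $N=\mathcal H^2(D)=R^2\bar f_*\Lambda$ we obtain
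\begin{equation}\label{h3}
H^q(\fX,D)=0\quad(q\le2),\qquad H^3(\fX,D)=H^1(\fX,N).
\end{equation}
This proves (i).

(c)$\Rightarrow$(a). Suppose that $R_{[p]}$ is not $p$-henselian, and choose $A$ as in Lemma~\ref{bases}(ii). An algebraic closure $K$ of $\Frac A$ has characteristic $0$. We apply the above to $X=\Spec K$. The morphism $j\colon X_\et\to\fX$ is a point $\eta$ with strict pair $(K,K)$. Let $u$ be the inclusion of the open complement of $\fX_p$. We claim that $u_!\Lambda$ is a direct summand of $N$.

A primitive $p$-th root of unity in $K$ is a function on all sufficiently fine models, and it identifies $\mu_p$ with $\Lambda$ where $p$ is invertible. All sufficiently fine models of $\A^1_K$ map to $\PP^1$ through the coordinate. The first Chern class of $\cO(1)$ therefore defines a map $u_!\Lambda\to N$.

In the other direction, $N_\eta=\colim H^2_\et(Q_i,\Lambda)$ for a compactifying system $(Q_i)$ of $\A^1_K/K$. The morphisms $\A^1_K\to Q_i$ extend uniquely to $\PP^1_K$. This gives $N_\eta\to H^2_\et(\PP^1_K,\Lambda)=\Lambda$, sending the Chern class to $1$. By adjunction we get $N\to j_*\Lambda=\Lambda$. This map factors through $u_!\Lambda$, because $N$ vanishes on $\fX_p$. The composite $u_!\Lambda\to N\to u_!\Lambda$ is the identity at $\eta$, hence everywhere, since $\Lambda=j_*\Lambda$. The claim follows.

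Now $\Spec A$ is a model of $X$, and all finer models surject onto it. So $\fX_p$ is disconnected, whereas $H^0(\fX,\Lambda)=\Lambda$. The exact sequence
\[
H^0(\fX,\Lambda)\longrightarrow H^0(\fX_p,\Lambda)\longrightarrow H^1(\fX,u_!\Lambda)
\]
shows that $H^1(\fX,N)\ne0$. By \eqref{defect}, \eqref{h3} and Proposition~\ref{fracture},
\[
H^3_t(\A^1_K/S,\Lambda)\neq0=H^3_t(K/S,\Lambda).
\]

By continuity there is a finite extension $k\subset K$ of a residue field of $S$ for which $H^3_t(k/S,\Lambda)\to H^3_t(\A^1_k/S,\Lambda)$ is not surjective. If $\pr_*$ were an isomorphism on $\pi_3^t$ for $\Spec k$, then by (i) it would be an isomorphism on $3$-truncations \cite[\S4]{AM}, hence on $H^3$. So (c) fails.
\end{proof}

\begin{corollary}\label{integers}
The map $\pi_3^t(\A^1_\Z/\Z)\to\pi_3^t(\Spec\Z/\Z)$ is not an isomorphism. The cokernel of $H^3_t(\Spec\Z/\Z,\Z/2)\to H^3_t(\A^1_\Z/\Z,\Z/2)$ is infinite.
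\end{corollary}

\begin{proof}
Take $p=2$, so that $\Z_{[2]}=\Z_{(2)}$. In the \'etale topology, the cone of $\Lambda\to R\pr_*\Lambda$ on $\Spec\Z$ is supported at $2$. By Proposition~\ref{fracture}, the cokernel is therefore the group \eqref{h3} for $X=\Spec\Z_{(2)}$. Here $\fX=X_\et$, and $N$ is the extension by zero of a Galois module $N_\eta$ over $\Q$. The maps $\Lambda\to N_\eta\to H^2_\et(\PP^1_{\overline\Q},\Lambda)=\Lambda$, defined as above, are Galois equivariant and make $u_!\Lambda$ a summand of $N$. Finally, $H^1(X,u_!\Lambda)$ is the infinite group of quadratic characters of $\Q$ that split at $2$. The assertion on $\pi_3^t$ follows as before.
\end{proof}

Thus property (4) in the introduction of \cite{HS} fails over $\Spec\Z$, even for constant coefficients. So does the factorization through the $\A^1$-homotopy category of \cite[Theorem 7.1]{Sch}.

\begin{remark}
The failure can be checked without models. Let $R=\Z_{(2)}$ and $p=2$. Let $B$ be the local ring of $\PP^1_\Q/R$ at a tame point above $\infty$. The field $\Frac B$ is strictly henselian for a composite $R$-valuation, so $E(\Frac B/R)=\Lambda$ by Lemma~\ref{vanish}. Hence $E(\PP^1_\Q/R)\cong E(\A^1_\Q/R)$.

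Let $\chi\in H^1_\et(R,u_!\Lambda)$ be the character of $\Q(\sqrt{17})$. The product $\chi\cup c_1(\cO(1))$ defines a class in $H^3_\et(\PP^1_R,\Lambda)=H^3_t(\PP^1_R/R,\Lambda)$. It vanishes on the zero section, and its image in $H^3_\et(\PP^1_\Q,\Lambda)$ is nonzero. So it gives a class in $H^3_t(\A^1_\Q/R,\Lambda)$ that does not come from $\Spec\Q$.
\end{remark}

\begin{remark}\label{adic}
These negative results concern the site of \cite{HS,Sch}. Its comparison with the adic tame site, proved in \cite[\S14]{HS} in pure characteristic, does not extend to all affine bases. Indeed, let $k=\bigcup_{p\nmid m}\overline\Q((t^{1/m}))$. Compose the $t$-adic valuation with two distinct $p$-adic valuations of $\overline\Q$ to get $v$ and $w$, and put $R=\cO_v\cap\cO_w$. The field $k$ is tamely closed for both, so $H^2_t(k/R,\Lambda)=0$.

On the other hand, $\mathrm{Spa}(k,R)$ is the union of the two tamely acyclic open subspaces $\mathrm{Spa}(k,\cO_v)$ and $\mathrm{Spa}(k,\cO_w)$. Their intersection has residue characteristic $0$. By Mayer--Vietoris, the adic tame $H^2$ is $H^1_\et(k,\Lambda)\neq0$. The same argument appears to apply to the site of pairs of \cite{MRS}, whose introduction states a comparison with $(X/S)_t$ for affine $S$. We have used neither comparison.
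\end{remark}

\section{Smooth morphisms with highly connected fibres}

\begin{theorem}[Tame Vietoris--Smale theorem]\label{vietoris}
Let $S$ be an admissible affine scheme, $X$ a locally noetherian $S$-scheme, $f\colon Y\to X$ a quasi-compact smooth morphism and $n\ge1$. Assume one of the following.
\begin{enumerate}[\rm (i)]
\item For every tame point $(\Spec k,v)$ of $X/S$, the fibre $Y_k$ is connected and $\pi^t_q(Y_k/\cO_v)$ is trivial for $1\le q\le n$.
\item The geometric fibres of $f$ are stably rational and satisfy $(\ast_n)$.
\end{enumerate}
Then $f_*\colon\pi_q^t(Y/S)\to\pi_q^t(X/S)$ is an isomorphism for $q\le n$. For every locally constant abelian tame sheaf $M$, the map $H^q_t(X/S,M)\to H^q_t(Y/S,f^*M)$ is bijective for $q\le n$ and injective for $q=n+1$.
\end{theorem}

\begin{proof}
In case (i), the fibres over tame points have no tame cohomology with constant coefficients in degrees $1,\dots,n$. For algebraically closed fields with the trivial valuation this gives $(\ast_n)$, by Theorem~\ref{tame}(iv). It also gives the hypothesis of Proposition~\ref{fibres} for every prime $p$ and every affine scheme over $X_{[p]}$. In case (ii), that hypothesis holds by Lemma~\ref{smith}. The rings $R_{[p]}$ are $p$-henselian, so in both cases Propositions \ref{fibres} and \ref{criterion} apply.
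\end{proof}

\begin{corollary}
Let $S$ be admissible and $X$ locally noetherian. A quasi-compact smooth morphism $Y\to X$ whose geometric fibres are affine spaces induces isomorphisms on all tame homotopy groups. \qed
\end{corollary}

No local triviality is required here. The corollary applies, for example, to torsors under smooth group schemes with connected unipotent fibres, split or not.

\begin{remark}
Admissibility is necessary in Theorem~\ref{vietoris} for $n\ge3$, by Theorem~\ref{main}. Condition (i) is equivalent to the conclusion holding after every base change $X'/S'\to X/S$ with $S'$ admissible and $X'$ locally noetherian. Indeed, (i) is stable under base change, while the ring $\cO_v$ of a tame point is admissible and $\Spec k/\cO_v$ is tamely contractible.

Stable rationality cannot simply be omitted from (ii). Let $k$ be algebraically closed of characteristic $p$. By \cite{Se} there is a smooth complete intersection surface $Z$ over $k$ with a free action of $\Gamma=\Z/p$. Let $\Gamma$ act on $\A^1_k$ by translation. The morphism
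\[
Y=(Z\times\A^1_k)/\Gamma\longrightarrow\A^1_k/\Gamma\cong\A^1_k
\]
is smooth and proper, and its geometric fibres satisfy $(\ast_1)$. The connected cover $Z\times\A^1_k\to Y$ is pulled back from the proper variety $Z/\Gamma$, so it is tame. Hence $\pi_1^t(Y/k)\ne1=\pi_1^t(\A^1_k/k)$.
\end{remark}

\begin{remark}
If $S$ is proper over an affine scheme $S_0$, then $(X/S)_t=(X/S_0)_t$ \cite[\S2]{HS}. So the positive results over $S_0$ also hold over $S$. Other non-affine bases are not treated here.
\end{remark}

\begin{thebibliography}{SGA4}
\bibitem[Ar]{Ar} M. Artin, \emph{On the joins of Hensel rings}, Adv. Math. 7 (1971).
\bibitem[AM]{AM} M. Artin, B. Mazur, \emph{Etale homotopy}, Lecture Notes in Math. 100, Springer, 1969.
\bibitem[BM]{BM} B. Bhatt, A. Mathew, \emph{The arc-topology}, Duke Math. J. 170 (2021).
\bibitem[Br]{Br} G. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.
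\bibitem[De]{De} C. Deninger, \emph{A proper base change theorem for non-torsion sheaves in \'etale cohomology}, J. Pure Appl. Algebra 50 (1988).
\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).
\bibitem[Ga]{Ga} O. Gabber, \emph{Affine analog of the proper base change theorem}, Israel J. Math. 87 (1994).
\bibitem[GK]{GK} O. Gabber, S. Kelly, \emph{Points in algebraic geometry}, J. Pure Appl. Algebra 219 (2015).
\bibitem[Ho]{Ho} M. Hoyois, \emph{Higher Galois theory}, J. Pure Appl. Algebra 222 (2018).
\bibitem[H\"u21]{Hu21} K. H\"ubner, \emph{The adic tame site}, Doc. Math. 26 (2021).
\bibitem[H\"u25]{Hu25} K. H\"ubner, \emph{Tame proper base change for discretely ringed adic spaces}, arXiv:2503.13312.
\bibitem[HS]{HS} K. H\"ubner, A. Schmidt, \emph{The tame site of a scheme}, Invent. Math. 223 (2021).
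\bibitem[MRS]{MRS} A. Merici, K. R\"ulling, S. Saito, \emph{A construction of tame sheaves and tame de Rham--Witt cohomology}, arXiv:2605.20858.
\bibitem[Ro]{Ro} M. Romagny, \emph{Composantes connexes et irr\'eductibles en familles}, Manuscripta Math. 136 (2011).
\bibitem[Sch]{Sch} A. Schmidt, \emph{Homotopy invariance of tame homotopy groups of regular schemes}, arXiv:2111.06954.
\bibitem[Se]{Se} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958.
\bibitem[SGA4]{SGA} M. Artin, A. Grothendieck, J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Lecture Notes in Math. 269, 270, 305, Springer, 1972--73.
\bibitem[Sm]{Sm} S. Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. 8 (1957).
\bibitem[St]{St} \emph{The Stacks Project}, \texttt{stacks.math.columbia.edu}.
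\bibitem[Te]{Te} M. Temkin, \emph{Relative Riemann--Zariski spaces}, Israel J. Math. 185 (2011).
\end{thebibliography}
\end{document}
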